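# Non minimally coupled condensate cosmologies: nonlinear stability without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the full inhomogeneous equations of a Dirac field whose condensate $\varphi=\bar\psi\psi$ couples to gravity through a term $F(\varphi)R$. We show that they reduce to a strongly hyperbolic system with a second characteristic cone, which we compute exactly. Under explicit conditions on the coupling and the potential, we prove that the flat Friedmann solutions are nonlinearly stable to the future against all small smooth perturbations, also in presence of a perfect fluid with $0<w\le1/3$. The perturbed universes are future complete and approach General Relativity and de Sitter expansion. For a linear coupling and an exponential potential, we find the exact epoch at which the known sequence de Sitter–Friedmann–de Sitter becomes stable, and we show that it excludes the first de Sitter phase. We then give a model with the same scale factor which is stable from every initial time.

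## 1. Introduction

A homogeneous and isotropic solution can describe the Universe only if nearby solutions without these symmetries behave in the same way. In General Relativity (GR) with a positive cosmological constant this is known in vacuum [1], for scalar fields [2] and for perfect fluids [3]. For minimally coupled Dirac fields there are results on the Cauchy problem [4], on the stability of Minkowski space [5], and on global solutions in a fixed de Sitter background [6].

Fermion condensates with a non minimal coupling (NMC) to curvature have been proposed as a source of both inflation and dark energy [7, 8, 9]. Carloni, Vignolo and Cianci [8] studied the phase space of the $(1+\epsilon\bar\psi\psi)R$-theory in the flat Friedmann–Lemaître–Robertson–Walker (FLRW) metric. They found that its attractors coincide with GR, and that an exponential potential produces two de Sitter phases separated by a Friedmann era. These models were later compared with observations [10], and a version with torsion was studied in Bianchi I spacetimes [11]. To our knowledge, the existing results on the evolution of these models all assume spatial homogeneity.

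There is a definite obstacle to removing this assumption. The Dirac equation contains $R$, and $R$ contains $\Box\varphi$, so that the equation acquires second derivatives of the spinor. Fabbri, Vignolo and Carloni [12] pointed out that such terms can spoil causal propagation, and showed that they cancel in the theory with torsion. In the metric theory they do not cancel, and the results quoted above do not apply.

In this paper we overcome this obstacle and prove that the convergence to GR holds without any symmetry, for a general coupling and potential. The key observation is that the effective mass of the fermion is an algebraic function of *first* derivatives of the fields. The field equations then become a rank one perturbation of a system of wave equations, which can be diagonalized uniformly up to infinite time.

We borrow three tools. The coordinate gauge is that of Ringström [2]. Squaring the Dirac equation is standard for minimal coupling [5]. The idea of letting the highest derivatives grow, and recovering the lower ones by interpolation, comes from work on Big Bang stability [13].

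Section 2 introduces the theory and states the main theorem. Section 3 establishes hyperbolicity. Section 4 proves stability, first in absence and then in presence of a perfect fluid, and treats two explicit models. Section 5 contains the conclusions.

We use the conventions of [8]: $8\pi G=1$, signature $(+,-,-,-)$, and $R=-6(\dot H+2H^2)$ in the flat FLRW metric. Lower case indices run from 0 to 3 and capital ones from 1 to 3. The matrices $\Gamma^i=e^i_\mu\gamma^\mu$ are the curved Dirac matrices and $D_i$ is the spinor covariant derivative. The spinor is a classical commuting field, and space is a torus $\mathbb T^3$ with periodic spinors.

## 2. The $F(\bar\psi\psi)R$-theory

### 2.1 The FLRW solutions and their perturbations

Let us consider the action
$$
I=\int\sqrt{|g|}\,\big[F(\varphi)R-\mathrm{Re}(\bar\psi\mathcal D\psi)+U(\varphi)\big]d^4x,\qquad \mathcal D=i\Gamma^iD_i,\quad U=m\varphi-V(\varphi),\tag{1}
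$$
with $F,U$ smooth and $F(0)=1$. The theory of [8] has $F=1+\epsilon\varphi$. Setting $T_{ij}=\mathrm{Re}(i\bar\psi\Gamma_{(i}D_{j)}\psi)$, the field equations are
$$
FG_{ij}=\tfrac12T_{ij}-\tfrac12(M\varphi-U)g_{ij}+\nabla_i\nabla_jF-g_{ij}\Box F+T^{\rm f}_{ij},\tag{2}
$$
$$
\mathcal D\psi=M\psi,\qquad M=U'+F'R .\tag{3}
$$
Here $T^{\rm f}_{ij}$ describes a separately conserved perfect fluid with pressure $w\rho$. When the fluid is absent we put $\rho=w=0$.

In the flat FLRW metric one has $\psi=a^{-3/2}\exp(-i\gamma^0\!\int\! M\,dt)\psi_0$, and
$$
\varphi=\frac{\varphi_0}{a^3},\qquad T_{ij}=M\varphi\,\delta^0_i\delta^0_j,\qquad 6\Delta H^2=U+2\rho,\qquad \Delta:=F-3\varphi F'.\tag{4}
$$
We take $\varphi_0>0$ and define
$$
c_s^2=1+\frac{12F'^2M\varphi}{\Delta},\tag{5}
$$
which will turn out to be the squared speed of sound of the condensate. We call an FLRW solution *admissible from $t_0$* if
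$$
F>0,\quad \Delta>0,\quad H>0,\quad F'\ne0,\quad M\neq0,\quad c_s^2>w\tag{6}
$$
for all $t\ge t_0$ and in the limit $t\to\infty$. In this limit $F,\Delta,c_s\to1$, $H^2\to H_\infty^2=U(0)/6$ and $M\to U'(0)-2F'(0)U(0)$. Thus (6) holds at late time on every orbit approaching $\varphi=0$, provided that $U(0)>0$, $F'(0)\neq0$ and $U'(0)\ne2F'(0)U(0)$.

A general metric will be written as
$$
ds^2=N^2dt^2-h_{AB}(dx^A+\beta^Adt)(dx^B+\beta^Bdt).
$$
We denote by $n$ the unit normal to the slices, by $\Theta^A{}_B$ their expansion tensor and by $\theta$ its trace. In an adapted tetrad the Dirac equation reads
$$
D_n\psi=\chi-iM\gamma^0\psi,\qquad \chi:=-\gamma^0\gamma^AD_A\psi,\tag{7}
$$
and $\chi$ is determined by $(h,\Theta,\psi)$. The mass $M$ drops out of $n(\varphi)=2\mathrm{Re}(\bar\psi\chi)$, of $T_{nA}$, and of $P:=M\varphi-T_{nn}=\mathrm{Re}(i\bar\psi\gamma^AD_A\psi)$. The $nn$ and $nA$ components of (2) are therefore constraints on $(h,\Theta,\psi)$ and on the density and velocity of the fluid. An *initial data set* is a smooth solution of these constraints. In what follows a ring marks the FLRW value of a field, while $a$ and $H$ always refer to the background.

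**Theorem.** *Consider an FLRW solution admissible from $t_0$, either without fluid or with a fluid having $\rho>0$ and $0<w\le1/3$. There are an integer $s$ and constants $\eta_0,C>0$ with the following property. Every initial data set at distance $\eta\le\eta_0$ in $H^{s+1}(\mathbb T^3)$ from the FLRW data at $t_0$ develops into a smooth solution of (2)–(3) on $[t_0,\infty)\times\mathbb T^3$, unique in the gauge of Section 3.1. This solution is future causally geodesically complete and satisfies, for all $t\geq t_0$,*
$$
|N-1|+|\beta|_h+|\Theta-H\mathbf 1|+|\mathrm{Riem}-\mathring{\mathrm{Riem}}|\le\frac{C\eta}{a},\tag{8}
$$
$$
|a^{-2}h_{AB}-\delta_{AB}|+|a^3\varphi-\varphi_0|\le C\eta,\tag{9}
$$
*where the curvature components are taken in adapted tetrads. Moreover, $a^{-2}h$ and $a^3\varphi$ converge uniformly as $t\to\infty$.*

In particular $F=1+O(a^{-3})$, and the curvature tends uniformly to that of de Sitter space. We leave out the fluid until Section 4.2.

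### 2.2 The effective mass in the Einstein frame

Let $\tilde g=Fg$ and $\tilde\psi=F^{-3/4}\psi$, so that $\tilde\varphi=F^{-3/2}\varphi$. We have $d\tilde\varphi/d\varphi=F^{-5/2}\Xi$ with $\Xi=(F+\Delta)/2$. By (6), this change of variables is invertible near the whole background orbit. We define
$$
W(\tilde\varphi)=\frac U{F^2},\qquad K(\tilde\varphi)=3\Big(\frac{d\ln F}{d\tilde\varphi}\Big)^2=\frac{3F^3F'^2}{\Xi^2}>0 .
$$
Conformal covariance gives $\tilde M=F^{-1/2}M$ and $\tilde T_{ij}=T_{ij}/F$. It follows that
$$
1-\tfrac34K\tilde\varphi^2=\frac{F\Delta}{\Xi^2},\qquad J:=1-\tfrac34K\tilde\varphi^2+4K\tilde M\tilde\varphi=\frac{F\Delta}{\Xi^2}\,c_s^2,\tag{10}
$$
and both quantities are positive on the background. The background keeps the FLRW form, with $d\tilde t=F^{1/2}dt$, $\tilde a=F^{1/2}a$ and $\tilde H=F^{-3/2}\Xi H>0$. The constants $\varphi_0$ and $H_\infty$ do not change.

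*From here until the end of Section 4.2 we work in this frame and drop the tildes.* Up to a divergence, the Lagrangian is $R-\mathrm{Re}(\bar\psi\mathcal D\psi)+W-\frac12K(\partial\varphi)^2$, where $(\partial\varphi)^2=g^{ij}\partial_i\varphi\,\partial_j\varphi$. The field equations are
$$
G_{ij}=S_{ij}:=\tfrac12\Big[T_{ij}-(M\varphi-W)g_{ij}+K\partial_i\varphi\,\partial_j\varphi-\tfrac12K(\partial\varphi)^2g_{ij}\Big],\tag{11}
$$
$$
\mathcal D\psi=M\psi,\qquad M=W'+K\Box\varphi+\tfrac12K'(\partial\varphi)^2 .\tag{12}
$$
Given the Dirac equation, (2) is mapped into (11) component by component. The constraints of the two frames are therefore equivalent.

We need some identities which hold off shell. Let $M$ be any real function, and put $E=\mathcal D\psi-M\psi$ and $X=g^{ij}D_i\bar\psi D_j\psi$. The Lichnerowicz formula $\mathcal D^2=-D^iD_i+R/4$ gives
$$
\Box\varphi=2X+\tfrac12R\varphi-2M^2\varphi-2\mathrm{Re}\big(\bar\psi(\mathcal D+M)E\big).\tag{13}
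$$
The gradient of $M$ does not appear, because $\mathrm{Re}(i\bar\psi\Gamma^j\psi)=0$. We also have
$$
T^i{}_i=M\varphi+O(E),\qquad \nabla^iT_{ij}=\varphi\,\partial_jM+O(E,DE),\tag{14}
$$
where $O(\cdot)$ denotes an expression linear in its arguments.

To check the second relation, put $t_{ij}=\mathrm{Re}(i\bar\psi\Gamma_iD_j\psi)$. Commuting derivatives gives $\nabla^it_{ij}=\varphi\,\partial_jM+O(E,DE)$, since the curvature term is a multiple of $R_{jk}\mathrm{Re}(i\bar\psi\Gamma^k\psi)=0$. The antisymmetric part is $t_{[ij]}=-\frac14\nabla^k(i\bar\psi\Gamma_{[i}\Gamma_j\Gamma_{k]}\psi)+O(E)$, and the double divergence of a three-form vanishes.

On a solution, the trace of (11) is
$$
R=\tfrac32M\varphi-2W+\tfrac12K(\partial\varphi)^2.\tag{15}
$$
Inserting (13) and (15) into (12), we obtain
$$
2K\varphi M^2+\big(1-\tfrac34K\varphi^2\big)M=W'-K\varphi W+2KX+\big(\tfrac12K'+\tfrac14K^2\varphi\big)(\partial\varphi)^2 .\tag{16}
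$$
No second derivatives are left. The derivative of the left hand side with respect to $M$ is $J$. Near the background, (16) therefore defines $M$ as a smooth function of $\varphi$, $X$ and $(\partial\varphi)^2$. From now on $M$ denotes this function.

On the initial slice, (7) gives $X=M^2\varphi-2MP+\dots$, where the dots depend only on the data. Then (16) becomes linear in $M$, with coefficient $1-\frac34K\varphi^2+4KP$. This coefficient is positive near the background, where $P=0$. Hence the data determine $M$ and $D_n\psi$.

### 2.3 Inhomogeneous initial data

The theorem applies to all solutions of the constraints near the FLRW data. Let us check that there are many of them. Assume $\gamma^0\psi_0=\psi_0$. Choose *any* smooth $h$ and $\psi$ which are close to their FLRW values and invariant under $x\to-x$, the reflection acting on spinors through $\gamma^0$. We look for $\Theta=\frac13\theta\mathbf 1+\mathbb LY$, where $\mathbb L$ is the conformal Killing operator, $\theta$ is even and the components of $Y$ are odd.

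The quantities $P$, $T_{nA}$ and $n(\varphi)+\theta\varphi$ do not depend on $\Theta$. The linearization of the constraints with respect to $(\theta,Y)$ at the background is therefore
$$
(\delta\theta,\delta Y)\mapsto\Big(4H\big(1-\tfrac34K\varphi^2\big)\delta\theta,\ \ \mathrm{div}\,\mathbb L\delta Y-\tfrac23\,d\,\delta\theta\Big).
$$
Odd fields have zero mean, so this triangular operator is an isomorphism $H^k\times H^{k+1}\to H^k\times H^{k-1}$ on fields of the given parities. For large $k$ the implicit function theorem solves the constraints. Eliminating $\theta$ leaves an elliptic system for $Y$, so the solution is smooth. We obtain an infinite dimensional family of data which in general have no continuous symmetry.

## 3. Hyperbolicity Analysis

### 3.1 The reduced equations

We use the tetrad $e_0=n$, $e_A=(h^{-1/2})_A{}^B\partial_B$, which is an algebraic function of the metric components. The coordinate gauge is $Z^i=0$, where
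$$
Z^i=\mathcal C^i+3H(t)\,\delta^i_0,\qquad \mathcal C^i=-\Box x^i .\tag{17}
$$
The background satisfies this condition.

In this tetrad, $D_i-\partial_i$ is the sum of $\frac14\partial_qg_{pi}\Gamma^{[p}\Gamma^{q]}$ and a matrix linear in $\partial_ig$. The Clifford relations give
$$
\Gamma^i\Gamma^{[p}\Gamma^{q]}\partial_qg_{pi}=\Gamma^i\big(\tfrac12g^{pq}\partial_ig_{pq}-\mathcal C_i\big).
$$
Consequently
$$
\hat{\mathcal D}\psi:=\mathcal D\psi+\tfrac i4\Gamma^iZ_i\psi=i\Gamma^i\big(\partial_i\psi+B[\partial_ig]\psi\big)+\tfrac{3i}4H\Gamma_0\psi ,\tag{18}
$$
where $B[\cdot]$ is a matrix valued linear map whose coefficients depend only on $g$. We take as reduced equations
$$
R_{ij}-\nabla_{(i}Z_{j)}=S_{ij}-\tfrac12g_{ij}S^k{}_k,\qquad (\mathcal D+M)(\hat{\mathcal D}-M)\psi=0 .\tag{19}
$$
As usual, the first one expresses $g^{pq}\partial_p\partial_qg_{ij}$ in terms of at most first derivatives of the fields. By (18), the second derivatives in the other one are contained in
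$$
g^{pq}\partial_p\partial_q\psi+B[g^{pq}\partial_p\partial_qg]\psi+i\Gamma^p\psi\,\partial_pM.\tag{20}
$$
We eliminate the middle term by means of the first equation.

Given an initial data set, we put $N=1$ and $\beta=0$ at $t_0$. We fix $\partial_th$ by $\Theta$, the derivatives $\partial_tN$ and $\partial_t\beta$ by $Z=0$, and $\partial_t\psi$ by (7). Let us show that *a smooth solution of (19) with these initial values solves (11)–(12)*.

The spinor $(\hat{\mathcal D}-M)\psi$ vanishes initially and satisfies a homogeneous linear Dirac equation, so it vanishes everywhere. Hence $E=-\frac i4\Gamma^iZ_i\psi$. By (14), the trace of the first equation in (19) gives (15) up to $O(Z,\nabla Z)$. Then (13) and (16) give the formula for $M$ in (12) up to $O(Z,\nabla Z)$. Using (14) again,
$$
2\nabla^iS_{ij}=\big[W'+K\Box\varphi+\tfrac12K'(\partial\varphi)^2-M\big]\partial_j\varphi+O(E,DE)=O(Z,\nabla Z).\tag{21}
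$$
The Bianchi identity now yields the homogeneous linear wave equation
$$
\Box Z_j+R_{jk}Z^k=-2\nabla^iS_{ij}=O(Z,\nabla Z).
$$
Initially $Z=0$, and the constraints say that the $nn$ and $nA$ components of $\nabla_{(i}Z_{j)}-\frac12g_{ij}\nabla_kZ^k$ vanish. This gives $\partial_tZ=0$ initially. Therefore $Z=0$ and $E=0$ as long as the solution exists, which proves the claim. Conversely, every solution of (11)–(12) in this gauge and near the background satisfies (19).

### 3.2 The sound cone

Let us introduce the 18 real variables
$$
u=(N,\,b,\,p,\,\Psi),\qquad b=a\beta,\quad p=a^{-2}h,\quad\Psi=a^{3/2}\psi .
$$
We use the frame $\hat\partial_0=\partial_t$, $\hat\partial_A=a^{-1}\partial_A$ and collect the perturbations in
$$
v=(v_*,v_0,v_A)=\big(u-\mathring u,\ \hat\partial_0(u-\mathring u),\ \hat\partial_Au\big).
$$
We call a function of $(t,v)$ *regular* if it is smooth for $|v|\le\delta_0$ and each of its derivatives is bounded uniformly in $t\ge t_0$. The small constant $\delta_0$ is fixed below.

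The background enters through $\zeta=(1/a,\mathring\Psi)$. The quantities $H$, $\mathring M$ and $\dot\zeta$ are smooth functions of $\zeta$, and the closure of the orbit of $\zeta$ is compact. It contains points with $1/a=0$, and (6) holds there too. Smooth functions of $(\zeta,v)$ are thus regular. Also, $a^3(H-H_\infty)$ is regular, so that $a$ is comparable to $e^{H_\infty t}$.

Coordinate components of tensors are powers of $a$ times their components in the frame $\hat\partial_i$, and differentiating these powers produces only $H$ and $\dot H$. Each spinor bilinear carries a factor $a^{-3}$. In particular $\varphi$, $X$ and $(\partial\varphi)^2$ are $a^{-3}$ times regular functions, and (16) gives
$$
M=\mathring M(t)+a^{-3}\mu(t,v),\qquad \mu\ \text{regular},\quad\mu(t,0)=0.\tag{22}
$$
By (20), the reduced equations take the form
$$
\mathcal P^{ij}\hat\partial_i\hat\partial_ju=\text{regular},\qquad \mathcal P^{ij}=g^{ij}\mathbf 1+a^{-3}r^{(i}\ell^{j)},\tag{23}
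$$
where indices now refer to the frame $\hat\partial_i$. The column vector $r^i$ and the row vector $\ell^j$ are
$$
r^i=(0,0,0,i\Gamma^i\Psi),\qquad \ell^j=\partial\mu/\partial v_j .
$$

For a covector $\xi$ we write $r(\xi)=r^i\xi_i$, and similarly for $\ell$ and $\mathcal P$. To compute the number $q(\xi)=\ell(\xi)r(\xi)$, we vary $\partial_j\psi$ by $\xi_j\,i\Gamma^k\xi_k\psi$ and keep the metric fixed. Then $\partial_j\varphi$ does not change, while $\delta X=-2T^{ij}\xi_i\xi_j$. Equation (16) gives
$$
q(\xi)=-\frac{4K}{J}\,a^3T^{ij}\xi_i\xi_j .\tag{24}
$$
The symbol $\mathcal P(\xi)$ is a rank one perturbation of a scalar matrix, so
$$
\det\mathcal P(\xi)=(g^{ij}\xi_i\xi_j)^{17}\,\mathcal G^{kl}\xi_k\xi_l,\qquad \mathcal G^{ij}=g^{ij}-\frac{4K}{J}T^{ij}.\tag{25}
$$
Besides the light cone there is a *sound cone*, defined by $\mathcal G$. In the original frame,
$$
\mathcal G^{ij}\propto(\Delta+12F'^2M\varphi)\,g^{ij}-12F'^2T^{ij}.\tag{26}
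$$
The sound mode has amplitude $r(\xi)$ and changes the scalar $M$, so it is not a gauge mode.

On the background, (4) and (10) give
$$
\mathcal G^{ij}\xi_i\xi_j=\frac{\xi_0^2}{c_s^2}-|\vec\xi\,|^2,\qquad q(\xi)=-\frac{4K\mathring M\varphi_0}{J}\,\xi_0^2 .\tag{27}
$$
This justifies (5). The two cones merge as $a\to\infty$. However, *the coefficient of $q$ stays bounded away from zero*, and this is what makes the following construction uniform in time.

### 3.3 A uniform symmetrizer

In terms of $v$, the system (23) reads
$$
\begin{gathered}
\partial_tv_*=v_0,\qquad \partial_tv_A-a^{-1}\partial_Av_0=-Hv_A,\\
\mathcal P^{00}\partial_tv_0+a^{-1}\big(2\mathcal P^{0A}\partial_Av_0+\mathcal P^{AB}\partial_Av_B\big)=\text{regular}.
\end{gathered}
$$
The first two equations preserve the relation $av_A=\partial_Av_*$. By (25) and (27), $\mathcal P^{00}$ has a regular inverse for small $\delta_0$. We obtain
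$$
\partial_tv+a^{-1}\mathcal A^B(t,v)\,\partial_Bv=f(t,v),\qquad f(t,0)=0,\tag{28}
$$
with regular $\mathcal A^B$ and $f$.

Fix $|\vec\xi\,|=1$. By (27) and compactness, we can choose $\delta_0$ so that, on the whole closure of the orbit, each cone has one positive and one negative simple root $\xi_0$, and $q\neq0$ at all four roots. The $90\times90$ matrix $\mathcal A^B\xi_B$ acts as the real scalar $-\xi_0$ on each of the following five subspaces.

* For each light root, the vectors $(0,\xi_0\sigma,\xi_A\sigma)$ with $\sigma\in\ker\ell(\xi)$. Each of these two subspaces has dimension 17.
* For each sound root, the line spanned by $(0,\xi_0r(\xi),\xi_Ar(\xi))$.
* For $\xi_0=0$, the vectors with $v_0=0$ and $\mathcal P^{AB}\xi_Av_B=0$. This subspace has dimension 54, because $\mathcal P^{AB}\xi_A\xi_B$ is invertible.

All five depend smoothly on $(\zeta,v,\vec\xi\,)$, also at $1/a=0$, and their dimensions add up to 90. Subspaces with different eigenvalues are independent. Two eigenvalues can agree only if a sound root equals a light root. In that case $r(\xi)\notin\ker\ell(\xi)$, since $q(\xi)\ne0$, and the two subspaces are still independent.

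The five subspaces are therefore always complementary, and the associated projections $\Pi_k$ are smooth on a compact set. The matrix
$$
\mathsf S(t,v,\vec\xi\,)=\sum_k\Pi_k^{T}\Pi_k\tag{29}
$$
is regular and uniformly positive, and $\mathsf S\mathcal A^B\xi_B$ is symmetric.

We can now use two standard results on symmetrizable systems ([14], Chapter 7; see also [15], Section 5.2).

**(a)** Let $\partial_t\mathsf v+\mathsf A^B\partial_B\mathsf v+\mathsf B\mathsf v=\mathsf f$, with $\mathsf B$ bounded and $\mathsf A^B$ bounded and Lipschitz in $(t,x)$. Suppose that there is a uniformly positive symmetrizer which, together with its derivatives in $\vec\xi$ on the unit sphere, is bounded and Lipschitz in $(t,x)$. Then
$$
\|\mathsf v(t)\|_{L^2}\le C_0e^{C_0(t-t_0)}\|\mathsf v(t_0)\|_{L^2}+C_0\int_{t_0}^te^{C_0(t-t')}\|\mathsf f(t')\|_{L^2}\,dt',\tag{30}
$$
where $C_0$ depends only on these bounds.

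**(b)** A quasilinear system with a smooth symmetrizer has a unique local smooth solution for smooth data. The solution continues as long as it is bounded in $C^1$ and its values stay in a compact subset of the domain of the coefficients.

Together with Section 3.1, this solves the local Cauchy problem near the background.

## 4. Stability Analysis

### 4.1 Stability in absence of a perfect fluid

The initial values of Section 3.1 satisfy $\|v(t_0)\|_{H^s}\le C_s\eta$. We work on an interval $[t_0,t_*)$ on which
$$
\|v(t)\|_{C^1}\le\delta<\delta_0,\tag{31}
$$
where $C^k$ and $H^s$ are spatial norms. We will choose $s$, then $\delta$, then a time $t_1$, and finally $\eta_0$. Constants denoted by $C_s$ may depend on $s$. Neither $C$ nor $C_s$ depends on $\delta$, $t_1$, $t_*$ or $\eta$.

#### 4.1.1 High derivatives

By (28) and (31), $\partial_tv$ is bounded. Hence (30) holds for the operator $\partial_t+a^{-1}\mathcal A^B\partial_B-\partial_vf(t,0)$, with a constant $C_0$ which depends only on the background and on $\delta_0$. Applied to $\partial^\alpha v$, $|\alpha|\le s$, this operator gives
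$$
\partial^\alpha\big[f(t,v)-\partial_vf(t,0)v\big]-a^{-1}[\partial^\alpha,\mathcal A^B]\,\partial_Bv .
$$
The Moser inequalities bound the $L^2$ norm of this expression by $C_s\|v\|_{C^1}\|v\|_{H^s}\le C_s\delta\|v\|_{H^s}$. If $\delta$ is small enough, depending on $s$, Gronwall's inequality yields
$$
\|v(t)\|_{H^s}\le C_s\,\eta\,e^{(C_0+1)(t-t_0)}.\tag{32}
$$
The important point is that the growth rate does not depend on $s$.

We denote by $\mathcal R$ any term $a^{-1}\Phi(t,v,\partial_Av)$, with $\Phi$ regular in all its arguments and $\Phi(t,0,0)=0$. Under (31),
$$
\|\mathcal R\|_{C^k}\le Ca^{-1}\|v\|_{C^{k+1}},\qquad k=0,1.\tag{33}
$$
The Gagliardo–Nirenberg inequality gives $\|v\|_{C^2}\le C_s\|v\|_{C^1}^{1-\vartheta}\|v\|_{H^s}^{\vartheta}$, with $\vartheta=2/(2s-5)$. We fix $s\geq4$ so large that $\vartheta(C_0+1)\le H_\infty/2$. Setting $Q(t)=\sup_{[t_0,t]}\|v\|_{C^1}$, we get from (32) and (33)
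$$
\|\mathcal R(t)\|_{C^1}\le C_s\,e^{-H_\infty(t-t_0)/2}\,\big(Q(t)+\eta\big).\tag{34}
$$

#### 4.1.2 Low derivatives

By Section 3.1, we may use the gauge conditions and the original field equations. Let $\nabla$ and $\nabla^2$ refer here to $h$. The conditions $\Box t=3H$ and $\Box x^A=0$ are
$$
\begin{aligned}
(\partial_t-\beta^B\partial_B)N&=N^2(\theta-3HN),\\
(\partial_t-\beta^B\partial_B)\beta^A&=-3HN^2\beta^A-N^2\nabla^2x^A-N\nabla^AN .
\end{aligned}
$$
The evolution equations for the geometry are
$$
\begin{aligned}
(\partial_t-\mathcal L_\beta)h_{AB}&=2N\Theta_{AB},\\
(\partial_t-\mathcal L_\beta)\Theta^A{}_B&=\nabla^A\nabla_BN+N\big(h^{AC}R_{CB}-{}^{(3)}\!R^A{}_B-\theta\,\Theta^A{}_B\big).
\end{aligned}
$$

Put $\nu=N-1$, $\pi=\Theta-H\mathbf 1$ and $z=(\nu,b,\pi)$. These are regular functions of $(t,v)$ which vanish at $v=0$. In the rescaled variables, every term above that contains a spatial derivative is of type $\mathcal R$.

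By (11), the matrix $N(h^{AC}R_{CB}-3H^2\delta^A_B)-\dot H\delta^A_B$ is $a^{-3}$ times a regular function. It vanishes on the background, so it is of type $\mathcal R$ as well. The same is true of $(H-H_\infty)z$. We obtain
$$
\begin{aligned}
\partial_t\nu&=\mathrm{tr}\,\pi-3H_\infty\nu+O(z^2)+\mathcal R,\\
\partial_tb&=-2H_\infty b+O(z^2)+\mathcal R,\\
\partial_t\pi&=-3H_\infty\pi-H_\infty(\mathrm{tr}\,\pi)\mathbf 1+O(z^2)+\mathcal R,\\
\partial_tp&=2p\,(N\pi+H\nu)+\mathcal R .
\end{aligned}\tag{35}
$$
Here and below, $O(z)$ and $O(z^2)$ are linear and quadratic expressions in $z$ with regular coefficients.

The Dirac equation states that
$$
n(\psi)+\big(\tfrac12\theta+iM\gamma^0+\tfrac14\omega_{AB}\gamma^A\gamma^B\big)\psi,\qquad\omega_{AB}=g(e_A,\nabla_ne_B),
$$
equals a sum of terms containing one spatial derivative. The rotation $\omega_{AB}$ is the antisymmetric part of $g(e_A,[n,e_B])$. It is linear in $\partial_tp$ up to $\mathcal R$, and hence equals $O(z)+\mathcal R$. Using (22) and $N\theta-3H=N\,\mathrm{tr}\,\pi+3H\nu$, we find
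$$
\partial_t(\Psi-\mathring\Psi)=-i\mathring M\gamma^0(\Psi-\mathring\Psi)+O(z)+\mathcal R .\tag{36}
$$

The linear part of the system for $z$ is constant and diagonalizable, with eigenvalues $-2H_\infty$, $-3H_\infty$ and $-6H_\infty$. By (31), the quadratic terms are bounded by $C\delta\|z\|$, both in $C^0$ and in $C^1$. For small $\delta$ and any $t_1\in[t_0,t]$, the formulas of Duhamel and Gronwall give, in either norm,
$$
\|z(t)\|\le Ce^{-\frac32H_\infty(t-t_1)}\|z(t_1)\|+C\int_{t_1}^te^{-\frac32H_\infty(t-t')}\|\mathcal R(t')\|\,dt'.\tag{37}
$$
The first term on the right of (36) generates a unitary evolution independent of $x$. Thus $y=(p-\mathbf 1,\Psi-\mathring\Psi)$ satisfies
$$
\|y(t)\|_{C^1}\le C\|y(t_1)\|_{C^1}+C\int_{t_1}^t\big(\|z\|_{C^1}+\|\mathcal R\|_{C^1}\big)dt'.\tag{38}
$$
Finally, $v_*$ consists of components of $y$ and $z$, the part $v_0$ is given by (35)–(36), and $v_A$ is of type $\mathcal R$. Therefore
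$$
\|v\|_{C^1}\le C\big(\|y\|_{C^1}+\|z\|_{C^1}+\|\mathcal R\|_{C^1}\big).
$$
Combining this with (34), (37) and (38), we arrive at
$$
Q(t)\le CQ(t_1)+C_s\,e^{-H_\infty(t_1-t_0)/2}\big(Q(t)+\eta\big),\qquad t_1\le t<t_*.\tag{39}
$$

We fix $t_1$ so that the coefficient of the last bracket is at most $1/2$. For $t\le t_1$ the function $Q$ is bounded by (32), and for $t\geq t_1$ by (39). Altogether $Q(t)\le C_*\eta$ on $[t_0,t_*)$, with $C_*$ independent of $t_*$ and $\eta$. If $\eta_0<\delta/(2C_*)$, this strictly improves (31). By continuity and (b), the solution exists for all $t\ge t_0$, and
$$
\sup_{t\ge t_0}\|v(t)\|_{C^1}\le C_*\eta .\tag{40}
$$

#### 4.1.3 The late time behavior

All parameters are now fixed, and constants may depend on them. From (33) and (40) we get $|\mathcal R|\le C\eta/a$. Then (37), with $t_1=t_0$, gives $|z|\le C\eta/a$. By (35) and (36), the derivatives $\partial_tp$ and $\partial_t(\bar\Psi\Psi)$ are $O(\eta/a)$, which is integrable. This proves (9) and the convergence of $p$ and $a^3\varphi$.

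The quantities $\pi$, $\hat\partial_A\pi$ and the curvature of $h$ are $O(\eta/a)$, while the Ricci tensor differs from its background value by $O(\eta/a^3)$. The Gauss–Codazzi equations then give (8) in the Einstein frame.

By (28) and (40), $\hat\partial_iv=O(\eta)$. Hence $F-\mathring F$ and its first two derivatives along $\hat\partial_i$ are $O(\eta/a^3)$. The estimates (8)–(9) and the convergence statements therefore carry over to the original metric, with $t$ replaced by the original cosmic time.

Consider now a future directed causal geodesic of the original metric, with affine parameter $\sigma$ and energy $k$ relative to the unit normal. We have $dt/d\sigma=k/N$. The tensor $\Theta$ is positive definite by (8), so the geodesic equation gives
$$
\frac{d\ln k}{dt}\le|\nabla N|_h\le \frac Ca .
$$
Thus $k$ is bounded. Since the slices are compact, the geodesic extends to $t=\infty$, and $\sigma\to\infty$ with $t$. This proves the theorem in absence of the fluid.

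### 4.2 Stability in presence of a perfect fluid

Let $0<w\le1/3$. Let $\rho$ and $\mathcal U^i$ be the density and the four-velocity in the original frame. We go through the modifications of each step.

*Reduction.* The source $S_{ij}$ acquires the term $T^{\rm f}_{ij}/F$, with trace $\tau=(1-3w)\rho/F^2$ and divergence $-\frac12\tau\,\partial_j\ln F$. The right hand sides of the mass formula in (12), of (15) and of (16) acquire respectively
$$
-\tau(\ln F)',\qquad-\tau,\qquad-\tau\big[(\ln F)'+\tfrac12K\varphi\big].
$$
We append the Euler equations of the metric $g/F$ to (19). The bracket in (21) gains the term $-\tau(\ln F)'$, so it is still $O(Z,\nabla Z)$, and the gauge propagates as before.

We add $a^{-3w}$ to $\zeta$. We add to $v$ the perturbation of $\hat\rho=a^{3(1+w)}\rho$ and the tetrad components of the three-velocity. The new sources are $a^{-3}$ times regular functions, so (22), (28), (35) and (36) keep their form.

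*Symmetrizer.* The Christoffel symbols of $g/F$ are functions of $v$, so the principal part of the Euler equations involves only the fluid variables. The full symbol is block triangular. The Euler block has a double root near $\xi_0=0$ and two simple roots near $\pm\sqrt w$, with smooth complementary eigenspaces.

Since $w<1$ and $w<c_s^2$, the matrix $\mathcal P(\xi)$ is invertible at these roots. Each Euler eigenvector, with density component $\delta\hat\rho$, extends smoothly to an eigenvector of the full symbol by adding $(0,\xi_0\sigma,\xi_A\sigma)$, where
$$
\mathcal P(\xi)\sigma=-a^{-3}r(\xi)\,\frac{\partial\mu}{\partial\hat\rho}\,\delta\hat\rho .
$$
Together with the five subspaces of Section 3.3, these vectors give a smooth decomposition of the whole space. Formula (29) again defines a symmetrizer, and (32) and (34) follow.

*Low derivatives.* Using the original metric, define
$$
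\mathsf d=\sqrt{|g|}\,\rho^{1/(1+w)}\mathcal U^0,\qquad \mathsf m_i=\rho^{w/(1+w)}\mathcal U_i,\qquad\hat{\mathsf m}_A=a^{3w-1}\mathsf m_A,
$$
where the components are now coordinate ones. The Euler equations are
$$
\partial_t\mathsf d+\partial_A(\mathsf d\,\mathcal U^A/\mathcal U^0)=0,\qquad\mathcal U^i(\partial_i\mathsf m_j-\partial_j\mathsf m_i)=0.
$$
The functions $\mathsf d$, $\hat{\mathsf m}_A$, $a^{3w}\mathsf m_0$ and $a\,\mathcal U^A/\mathcal U^0$ are regular, so that
$$
\partial_t(\mathsf d-\mathring{\mathsf d})=\mathcal R,\qquad\partial_t\hat{\mathsf m}_A=-(1-3w)H\hat{\mathsf m}_A+\mathcal R .\tag{41}
$$
For $w\le1/3$ the linear evolution in (41) is bounded and independent of $x$. We may therefore include $\mathsf d-\mathring{\mathsf d}$ and $\hat{\mathsf m}_A$ in $y$ without affecting (38). At fixed $u$, these variables are a regular and regularly invertible function of the fluid components of $v$, for small $\delta_0$. Hence (39) holds, and the rest of the argument is unchanged. This completes the proof of the theorem.

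### 4.3 The case $F=1+\epsilon\varphi$, $V=V_0\exp(-\lambda\varphi)$

We return to the original frame and set $\rho=0$. Write $H^2=\mathcal H(\varphi)=U/(6\Delta)$. Then $R=9\varphi\mathcal H'-12\mathcal H$, and (3) gives
$$
M=(6F-9\varphi F')\,\mathcal H'-6\,(4F'+3\varphi F'')\,\mathcal H .\tag{42}
$$
An expanding solution is therefore admissible, with $M>0$ and $c_s>1$, whenever
$$
F>0,\quad F'<0,\quad4F'+3\varphi F''<0,\quad\mathcal H>0,\quad\mathcal H'\ge0\qquad\text{on }[0,\varphi(t_0)].\tag{43}
$$

Consider the model of [8] with $\epsilon<0$, $V_0<0$, $\lambda>0$ and $m>|V_0|(\lambda+2|\epsilon|)$. It has
$$
\mathcal H=\frac{m\varphi+|V_0|e^{-\lambda\varphi}}{6\,(1+2|\epsilon|\varphi)}.\tag{44}
$$
For $|\epsilon V_0|\ll m$ this describes three phases:

* a de Sitter phase with $H^2\simeq m/(12|\epsilon|)$, for $\varphi\gg1/|\epsilon|$;
* a Friedmann phase with $H^2\simeq m\varphi/6$, for $|V_0|/m\ll\varphi\ll1/|\epsilon|$;
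* a final de Sitter phase with $H^2\to|V_0|/6$.

Using $e^{\lambda\varphi}\ge1+\lambda\varphi$, we have
$$
6(1+2|\epsilon|\varphi)^2\mathcal H'=m-|V_0|e^{-\lambda\varphi}\big(\lambda+2|\epsilon|+2\lambda|\epsilon|\varphi\big)\ge m-|V_0|(\lambda+2|\epsilon|)>0 .
$$
All the conditions in (43) other than $F>0$ thus hold for every $\varphi\geq0$. The theorem shows that *this orbit is nonlinearly stable from every time at which $\varphi<1/|\epsilon|$*.

The threshold is sharp. The mechanism is the anisotropic singularity at vanishing effective Planck mass, known for scalar fields [16] and noticed for condensates with torsion in [11]. Take
$$
ds^2=dt^2-a_1^2(dx^2+dy^2)-a_3^2dz^2,\qquad a^3=a_1^2a_3,\qquad\Sigma=\frac{\dot a_3}{a_3}-\frac{\dot a_1}{a_1},
$$
with $\psi\propto(1,0,0,0)^T$ in the standard representation. The spin points along the symmetry axis, so $T_{nn}=M\varphi$ is again the only nonzero component of $T_{ij}$, and $\varphi=\varphi_0/a^3$. The anisotropic part and the $nn$ component of (2) give
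$$
a^3F\,\Sigma=c,\qquad3\Delta H^2=\frac U2+\frac{c^2}{3a^6F},\tag{45}
$$
with $c$ constant. For $H\neq0$ the remaining equation follows from the Bianchi identity.

If $\varphi(t_0)>1/|\epsilon|$, small values $c\neq0$ give solutions whose data are arbitrarily close to the FLRW ones. By (45), $F$ cannot vanish while such a solution is regular. These universes keep $\varphi>1/|\epsilon|$ and never reach the Friedmann phase or the GR attractor. The first de Sitter phase of the linear model therefore has no stable exit.

### 4.4 The case $F=\frac12\big[1+(1+\kappa\varphi)^{-1/3}\big]$

This failure is due to the coupling and not to the expansion history. For $\kappa>0$, the function in the title satisfies
$$
\tfrac12<F\le1,\qquad F'<0,\qquad4F'+3\varphi F''=-\tfrac23\kappa\,(1+\kappa\varphi)^{-7/3}<0
$$
for all $\varphi\ge0$. Let $\mathcal H$ be any smooth, positive and nondecreasing function on $[0,\infty)$, and choose
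$$
V(\varphi)=m\varphi-6\,(F-3\varphi F')\,\mathcal H(\varphi).\tag{46}
$$
By (4), the FLRW solution has exactly $H^2=\mathcal H(\varphi)$. By (43), it is admissible from *every* initial time.

In particular we can take the function (44). The scale factor is then identical to that of the exponential model of [8], and $t_0$ can be placed any number of e-folds before the end of inflation. By (8), all sufficiently close inhomogeneous universes follow the complete sequence de Sitter–Friedmann–de Sitter.

## 5. Conclusions

We have studied non minimally coupled condensate cosmologies as solutions of the full field equations. Although the Dirac equation contains the Ricci scalar, the effective mass is determined algebraically by first derivatives, and the Cauchy problem is well posed near the admissible FLRW solutions. These solutions are nonlinearly stable to the future. The approach to GR found in [8] on a finite dimensional phase space therefore holds in a whole neighborhood of them in the space of initial data.

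Two features of the theory are invisible in the FLRW equations. The first is the sound cone (26). By (5), whenever $F'\ne0$, $\Delta>0$ and $M\varphi>0$, the condensate carries signals faster than light, with $c_s^2-1=O(a^{-3})$ at late time. This produces no closed causal curves in our solutions, since $t$ is a time function for both cones. The second is the threshold $\varphi=1/|\epsilon|$ of the linear model, which separates its first de Sitter phase from the stable part of the orbit. The model (46) removes this threshold without changing the expansion history.

The theorem requires $U(0)>0$, so it does not cover the pure power law potentials $V_0\varphi^\alpha$ of [8] with $\alpha\ne0$. It also leaves out an additional dust fluid, fluids with $w>1/3$, and orbits on which $M$ or $F'$ vanishes. The index $s$ and the size $\eta_0$ of the allowed perturbations depend on the background and on $t_0$, and we have not tried to optimize them.
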